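\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\LARGE Three-body interactions of the fermionic modes\\ of D-instantons from supergravity\\[4pt] and the IIB matrix model}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{16pt}
Abstract
\end{center}

We determine the tree-level effective action of any number of D-instantons in type IIB supergravity, at arbitrary separations and with independent fermionic coordinates, through twelfth order in these coordinates. A $U(1)$ selection rule excludes a bilinear term. It leaves the known two-body term of order eight and a three-body term of order twelve. We obtain the latter as a rational function of the positions, and show that it equals the two-loop twelve-fermion term in the effective action for the diagonal elements of the IIB matrix model. The derivation fixes the relation $2\kappa^2=(2\pi)^5g^4$ between the two couplings, which is the D-brane value.

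\paragraph{Introduction}

D-instantons can be described by the open strings that end on them or by the closed string fields that they source. The first description reduces to the IIB matrix model \cite{IKKT}, and the second to the dilaton-axion solutions of type IIB supergravity \cite{GGP}. Itoyama, Kawai and Kawamoto \cite{IKK} recently asked how the diagonal fermionic elements of the matrix model appear in the bulk. They identified these elements with the values $\Theta_i$ of the broken supersymmetry parameter at the positions $X_i$. For two widely separated instantons they obtained a functional bilinear in $\Theta$, up to a numerical constant, and left higher orders open. In this letter we go to the first order at which the nonlinearity of supergravity is felt, and establish agreement with the matrix model there.

The linear level is well understood. The one-loop action for the diagonal elements is known \cite{AIKKT}, and its eight-fermion term is the one produced by massless closed string exchange \cite{GG2}. The linear couplings to the supergravity multiplet were studied in \cite{GG,Vertex}, and a recent one-loop comparison is \cite{GKRV}. At two loops, the $1/r^8$ potential between bosonic blocks was found to be uncorrected \cite{Hambli}. For D-particles, Okawa and Yoneya matched the three-body force with supergravity in the absence of fermionic backgrounds \cite{OY}. Sethi and Stern showed that the twelve-fermion terms of $SU(3)$ quantum mechanics are two-loop exact, without computing them \cite{SS}. We borrow from \cite{PSS,SS} the idea of studying the term with the most fermions, and from \cite{KM} that of reading off the corrected supersymmetry from a gauge-fixed Ward identity. To our knowledge, the three-body term below has not been obtained before in either description.

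Let us recall the one-loop result, which also sets our notation. We work in complexified Euclidean signature with symmetric $16\times16$ blocks $\gamma^\mu$, $\{\gamma^\mu,\gamma^\nu\}=2\delta^{\mu\nu}$. Fermionic derivatives act from the left, and ``degree'' means degree in the anticommuting variables. The matrix model is
\begin{align}
S=-\frac1{g^2}\Tr\Big(\frac14[A_\mu,A_\nu]^2+\frac12\psi\gamma^\mu[A_\mu,\psi]\Big),
\qquad A_{ii}=X_i,\quad \psi_{ii}=\Theta_i .
\end{align}
For a pair $(i,j)$ put $x=X_{ij}=X_i-X_j$ and $\xi=\Theta_{ij}=\Theta_i-\Theta_j$. Define the antisymmetric matrix
\begin{align}
s_{\mu\nu}(x,\xi)=\xi\gamma_{\mu\rho\nu}\xi\,x^\rho .
\end{align}
Integrating out the off-diagonal elements at one loop gives, for each pair \cite{AIKKT},
\begin{align}
W_{ij}-\frac{\tr s^8}{8x^{32}},\qquad W_{ij}\equiv-\frac{\tr s^4}{4x^{16}}\neq0 .
\label{oneloop}
\end{align}

Our result is as follows. In suitable coordinates $(X_i,\Theta_i)$, the tree-level supergravity action of $n$ separated D-instantons is
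\begin{align}
W=\sum_{i<j}W_{ij}+\sum_{i<j<k}W_{ijk}+O(\Theta^{16}).
\label{main}
\end{align}
Call a function of three instantons \emph{admissible} if it is translation invariant, is rational with poles only at $X_{ij}^2=0$, and tends to zero when any one point goes to infinity. The term $W_{123}$ has degree 12. It is the unique admissible solution of
\begin{align}
\Box_1W_{123}={\cal D}_{12}W_{13}+{\cal D}_{13}W_{12}
\label{poisson}
\end{align}
and the two permutations of this equation, where
\begin{align}
{\cal D}_{ij}=g^2\bigg[-20\frac{(s^2)^{\mu\nu}}{x^{12}}\partial_\mu\partial_\nu
&-48\frac{(s^2)^{\mu\nu}}{x^{14}}(\slashed x\gamma_\nu\xi)^\alpha\partial_\alpha\partial_\mu\nn\\
&+\frac12\Big(\partial_\rho\frac{(s^3)_{\mu\nu}}{x^{14}}\Big)(\gamma^{\mu\nu\rho})^{\alpha\beta}\partial_\alpha\partial_\beta\bigg].
\label{D}
\end{align}
The derivatives are taken with respect to $(X_i,\Theta_i)$, and $g$ is related to the gravitational coupling by
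\begin{align}
2\kappa^2=(2\pi)^5g^4 .
\label{kappa}
\end{align}
The solution is written out in \eqref{solution}. Finally, \emph{$\sum W_{ijk}$ is exactly the degree 12 part of the two-loop effective action of the matrix model.}

\paragraph{Main analysis}

We begin with the covariants that can be made of one anticommuting spinor $\xi$ and one vector $p$. In terms of $SO(10)$ highest weights, and ignoring the sign of the last entry, one has (see for instance \cite{GHM})
\begin{align}
\wedge^4{\bf16}&=(2,2)+(2,1,1,1,1),&
\wedge^5{\bf16}&=(\tfrac52,\tfrac32,\tfrac12,\tfrac12,\tfrac12)+(\tfrac32,\tfrac32,\tfrac32,\tfrac32,\tfrac32),\nn\\
\wedge^6{\bf16}&=(3,1,1)+(2,2,1,1,1),&
\wedge^8{\bf16}&=(4)+(2,2,2)+(3,1,1,1),
\label{wedge}
\end{align}
and $\wedge^{12}{\bf16}$ is dual to $\wedge^4{\bf16}$. Polynomials of degree $l$ in $p$, modulo $p^2$, form the representation $(l)$. Every highest weight in $(l)\otimes E$ is $(l,0,0,0,0)$ plus a weight of $E$. With $s=s(p,\xi)$ and a commuting spinor $\epsilon$, this gives the following facts, up to factors of $p^2$.
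\begin{itemize}
\item[(C1)] The only scalar of degree 8 is $f(p,\xi)=\tr s^4$. There is no scalar of degree 12, no vector of degree 4 and no spinor of degree 5.
\item[(C2)] The only symmetric tensor of type $\xi^4p^2$ is $s^2$.
\item[(C3)] There is at most one vector of type $\epsilon\xi^5p^2$, and there are at most two spinors of type $\epsilon\xi^6p^3$. For the spinors, $E$ is the sum of the forms of rank $k=0,2,4$, and $(3)\otimes\wedge^k{\bf10}$ contains $(3,1,1)$ once for $k=2$ and once for $k=4$.
\item[(C4)] The polynomials $s^2$, $s^3$, $(s^2)_{\mu\nu}\slashed p\gamma^\nu\xi$ and $f$ are harmonic in $p$, since \eqref{wedge} leaves no room for their Laplacians.
\end{itemize}
A harmonic polynomial of degree $l$ obeys
\begin{align}
P_l(\partial)\,x^{-8}=b_l\,\frac{P_l(x)}{x^{8+2l}},\qquad (b_2,b_3,b_4)=(80,-960,13440).
\label{harm}
\end{align}
In particular $W_{ij}={\cal C}f(\partial,\xi)\,x^{-8}$ with ${\cal C}=-1/53760$.

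Explicit calculations will be done in a frame adapted to two null vectors $p,q$, scaled so that $2p\cdot q=-1$. Spinors split into $SO(8)$ spinors, $\xi=(u,w)$ and $\epsilon=(\epsilon_u,\epsilon_w)$. With lower spinor indices, $\slashed p={\rm diag}(1,0)$ and $\slashed q={\rm diag}(0,1)$. With upper ones, $\slashed p={\rm diag}(0,-1)$ and $\slashed q={\rm diag}(-1,0)$. The transverse $\gamma_I$ have off-diagonal blocks $\sigma_I$ and $\sigma_I^T$, and we suppress the transposes. Put
\begin{align}
R_{IJ}=u\sigma_{IJ}u,\qquad r_I=u\sigma_Iw,\qquad T=R^2,\qquad B=R^3 .
\end{align}
Then $s_{IJ}=-R_{IJ}$, $s_{qI}=r_I$ and $s_{p\mu}=0$, where an index $p$ or $q$ denotes contraction. Also $f=\tr R^4$ is a nonzero multiple of $u^1\cdots u^8$. Writing $\slashed R=R_{IJ}\sigma_{IJ}$, we have
\begin{align}
&uu^T=\tfrac1{16}\slashed R,\qquad \tr T=0,\qquad R_{IJ}\,w\sigma_{IJ}w=-4r^2,\nn\\
&T_{IJ}\slashed R\sigma_J=-\tfrac13B_{KL}\sigma_{IKL}-2B_{IJ}\sigma_J,\qquad
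T_{IJ}\sigma_I\slashed R\sigma_J=-4\slashed B .
\label{fierz}
\end{align}
The first is the Fierz identity, and it implies the third. The second holds because $\wedge^4{\bf8}={\bf35}+{\bf35}'$. Since $\wedge^6{\bf8}={\bf28}$, the tensor $T_{I[J}R_{KL]}$ is a multiple of $\delta_{I[J}B_{KL]}$, and a trace fixes the multiple to be $-\frac13$. This gives the last two identities.

We now turn to supergravity. The action of a D-instanton is $-2\pi i\tau$. Its fermionic coordinates enter when $\tau$ is read as the dilaton superfield, evaluated at $(x,\theta,\bar\theta)=(X_i,\Theta_i,0)$ in IIB superspace \cite{GG,HW}. We use three facts from \cite{HW} (see also \cite{HSS}):
\begin{itemize}
\item the spinor frame fields $\bar E_\alpha$ annihilate $\tau$, which is what allows the choice $\bar\theta=0$;
\item $\{\bar E_\alpha,\bar E_\beta\}$ has no component along the vector frame fields;
\item the $\theta^8$ component of the linearized superfield is a nonzero multiple of $\partial^4\tau^*$.
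\end{itemize}
We define $W$ as the sum of the connected tree diagrams with these sources, around flat space with constant $\tau=\tau_0$. The multi-centre background is generated by the $\Theta$-independent parts of the sources, so it is included.

The Feynman rules are invariant under the $U(1)$ that fixes $\tau_0$. If $\theta$ has charge 1, then $\varpi=(\tau-\tau_0)/(\tau-\tau_0^*)$ has charge 4, and
\begin{align}
\tau-\tau_0=(\tau_0-\tau_0^*)\sum_{l\ge1}\varpi^l .
\end{align}
A tree with $m$ source vertices $\varpi^{l_1},\dots,\varpi^{l_m}$ therefore has degree $4\sum l_i\ge4m$. For $m=2$ it is a single propagator, so $l_1=l_2=1$. Hence nothing occurs below degree 8, and the only terms below degree 16 are those with $m=2$ at degree 8 and those with $m=3$ at degree 12. This holds for all $n$ and all separations.

To evaluate these terms, we use chiral coordinates in flat superspace, in which $\bar E=\partial/\partial\bar\theta$ and the supersymmetries are
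\begin{align}
Q=\frac{\partial}{\partial\theta},\qquad
\bar Q_\epsilon=\epsilon\cdot\frac{\partial}{\partial\bar\theta}+(\epsilon\gamma^\mu\theta)\partial_\mu .
\end{align}
On the pole $p^2=0$ of the propagator, instanton $j$ emits an on-shell wave proportional to $e^{p\cdot(x-X_j)}$. We normalize it so that $p\to\partial$, $e^{p\cdot x}\to x^{-8}$ gives the field of the instanton. For $\Theta_j=0$ it is a wave of $\tau^*$ alone, and for general $\Theta_j$ it is the translate of this wave by $Q$. By (C1), the superfield $-2\pi i\tau$ in this wave is a nonzero multiple of $f(p,\theta-\Theta_j)e^{p\cdot(x-X_j)}$. We rescale $\theta$, and $\bar\theta$ and $\epsilon$ inversely, so that the multiple is ${\cal C}$. This gives the two-body term of \eqref{main}.

The waves are defined up to linearized superdiffeomorphisms. Flat superspace has no isometry proportional to $e^{p\cdot x}$ with $p\ne0$, so the superdiffeomorphism relating two equivalent waves is unique. For covariant waves it is therefore covariant and regular on the punctured null cone, and hence polynomial in $p$. Its effect on $W$ is a shift of $(X_i,\Theta_i)$ by a sum of two-body terms.

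We use this freedom as follows. The $\tau^*$ wave is half BPS, so it is invariant under $\bar Q_\epsilon$ up to a superdiffeomorphism $k_\epsilon$. From $\bar Q_\epsilon^2=0$ and uniqueness we get $\{\bar Q_\epsilon,k_\epsilon\}=0$. In antichiral coordinates $\bar Q_\epsilon=\epsilon\cdot\partial/\partial\bar\theta$, so the Poincar\'e lemma gives $k_\epsilon=[\bar Q_\epsilon,k]$ for some covariant $k$. Transforming by $k$ makes the wave strictly invariant. We adopt this form and its $Q$-translates, which specifies the coordinates in \eqref{main}. By (C1), no further covariant two-body shift depending only on differences can affect the degree 12 term.

In such a wave, the span of the $\bar E_\alpha$ is generated by $\epsilon\cdot\partial/\partial\bar\theta+\omega$, where $\omega$ is a first-order vector field with only $x$ and $\theta$ components. The $U(1)$ charge, dimensional analysis and (C3) give, at $\bar\theta=0$ and with $\xi=\theta-\Theta_j$,
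\begin{align}
\omega^\mu&=c_1(s^2)^{\mu\nu}\epsilon\gamma_\nu\xi,\nn\\
\omega^\alpha&=c_2(s^3)_{\mu\nu}(\gamma^{\mu\nu}\epsilon)^\alpha+c_3(\epsilon\gamma^\nu\xi)(s^2)_{\mu\nu}(\slashed p\gamma^\mu\xi)^\alpha ,
\end{align}
times the exponential. Take $\Theta_j=0$. The constraint on $\{\bar E,\bar E\}$ says that $\epsilon\cdot\partial\omega^\mu/\partial\bar\theta=0$ at $\bar\theta=0$. Invariance of the wave says that $\{\bar Q_\epsilon,\omega\}=0$. Together they give
\begin{align}
(\epsilon\slashed p\xi)\,\omega^\mu+(\epsilon\gamma^\mu)_\alpha\omega^\alpha=0 .
\end{align}
For $\mu=I$ and $w=0$, the identities \eqref{fierz} turn this into
\begin{align}
\epsilon_u\Big[-\Big(\frac{c_1}{48}+\frac{c_3}4\Big)B_{KL}\sigma_{IKL}
-\Big(\frac{c_1}8+4c_2+\frac{c_3}2\Big)B_{IJ}\sigma_J\Big]\epsilon_w=0 .
\end{align}
This expression shows that the three structures are independent, as was needed to use (C3), and it fixes $c_1:c_2:c_3=48:-1:-4$. Thus, for some constant $\hat g^2$, we have $\omega=-\frac{\hat g^2}{960}V(p,\xi)\,e^{p\cdot(x-X_j)}$, where
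\begin{align}
V^\mu&=48(s^2)^{\mu\nu}\epsilon\gamma_\nu\xi,\nn\\
V^\alpha&=-(s^3)_{\mu\nu}(\gamma^{\mu\nu}\epsilon)^\alpha-4(\epsilon\gamma^\nu\xi)(s^2)_{\mu\nu}(\slashed p\gamma^\mu\xi)^\alpha .
\label{V}
\end{align}

Next we superpose the waves of instantons 2 and 3, with null momenta $p$ and $q$, $p\cdot q\ne0$, and evaluate the action of instanton 1. Put $\xi=\Theta_{12}$ and $\zeta=\Theta_{13}$. The part $\tau^{(2)}$ of $\tau$ bilinear in the waves is uniquely determined by them. Indeed, two second-order solutions differ by a linearized solution of non-null momentum $p+q$, which is pure gauge. It follows that $\tau^{(2)}$ is invariant when a flat supersymmetry acts on the point of evaluation and on both sources. For $\bar Q_\epsilon$ this reads
\begin{align}
\Big(\epsilon\cdot\frac\partial{\partial\bar\theta}+\epsilon\slashed p\xi+\epsilon\slashed q\zeta\Big)\tau^{(2)}=0 .
\end{align}
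On the other hand, $\bar E\tau=0$ equates $\epsilon\cdot\partial\tau^{(2)}/\partial\bar\theta$ to minus the action of each $\omega$ on the first-order $\tau$ of the other wave. Write the degree 12 part of $-2\pi i\tau^{(2)}$ at $\bar\theta=0$ as $\frac{\hat g^2{\cal C}}{960}F$ times the exponentials. Eliminating the $\bar\theta$ derivative, we find
\begin{align}
(\epsilon\slashed p\xi+\epsilon\slashed q\zeta)F
+\Big\{\Big[V^\mu(p,\xi)q_\mu+V^\alpha(p,\xi)\frac\partial{\partial\zeta^\alpha}\Big]f(q,\zeta)
+(p,\xi\leftrightarrow q,\zeta)\Big\}=0 .
\label{alg}
\end{align}

We solve \eqref{alg} in the adapted frame. Let $z$ be the second half of $\zeta$, and let $\tilde R,\tilde T,\tilde B$ be built from $z$ as $R,T,B$ are from $u$. Then $\tilde f\equiv f(q,\zeta)\propto z^1\cdots z^8$, and the first factor in \eqref{alg} is $\epsilon_uu+\epsilon_wz$. Let $F_{m,12-m}$ be the part of $F$ of degree $m$ in $\xi$. A polynomial annihilated by all the $u$'s has degree at least 8 in $\xi$. Hence the $\epsilon_u$ equations determine the parts with $m\le7$, and similarly the $\epsilon_w$ equations determine those with $m\ge5$. The inhomogeneous terms have bidegrees $(5,8)$, $(6,7)$, $(7,6)$ and $(8,5)$, so only $4\le m\le8$ occur. By symmetry it suffices to find three parts.

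The $\epsilon_u$ equation of bidegree $(5,8)$ is
\begin{align}
u\,F_{4,8}+48\big[-r_KR_{KI}\,\sigma_Iw+2r^2u\big]\tilde f=0 .
\end{align}
We contract it with $\partial/\partial u$. By \eqref{fierz} the bracket gives $(4+14+12)r^2$, which is quadratic in $u$, so the first term gives $6F_{4,8}$. Thus
\begin{align}
F_{4,8}=-240\,r^2\tilde f=240\,(s^2)_{qq}\tilde f .
\end{align}
For the $\epsilon_w$ equation of the same bidegree we have $\slashed p\epsilon=0$, so that $\epsilon\slashed q\slashed p=2(p\cdot q)\epsilon$. For any anticommuting $\eta(\xi)$ one has $(\epsilon\slashed q\zeta)\,\eta\cdot\partial_\zeta\tilde f=-(\epsilon\slashed q\eta)\tilde f$. Therefore
\begin{align}
F_{5,7}=\frac{48}{2p\cdot q}(s^2)_{q\nu}(\slashed p\gamma^\nu\xi)\cdot\partial_\zeta\tilde f .
\end{align}
In the $\epsilon_w$ equation of bidegree $(6,7)$, each of the two terms of $V^\alpha$ contributes $(\slashed B\epsilon_w)\cdot\partial_z\tilde f$, by \eqref{fierz}. Since $(\epsilon_wz)\,\partial_z\slashed B\partial_z\tilde f=-2(\slashed B\epsilon_w)\cdot\partial_z\tilde f$, we get
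\begin{align}
F_{6,6}=\partial_z\slashed B\partial_z\tilde f=896\,B_{IJ}\tilde B_{IJ}.
\label{F66}
\end{align}
In the last step $\partial_z\sigma_{IJ}\partial_z\tilde f$ must be a multiple of $\tilde B_{IJ}$, and contraction with $\tilde R_{IJ}$ gives the multiple $16\cdot8\cdot7$. Note that \eqref{F66} is symmetric in the two waves, as it must be. Restoring $p\cdot q$ by homogeneity, we arrive at $2(p\cdot q)F={\cal J}$, where
\begin{align}
{\cal J}=\Big[-240(s^2)_{qq}&+48(s^2)_{q\nu}(\slashed p\gamma^\nu\xi)\cdot\partial_\zeta\nn\\
&-\tfrac12(s^3)_{\mu\nu}p_\rho\,\partial_\zeta\gamma^{\mu\nu\rho}\partial_\zeta\Big]f(q,\zeta)
+(p,\xi\leftrightarrow q,\zeta).
\label{J}
\end{align}

These on-shell data determine the full three-body term. In a gauge where the propagators are polynomials divided by $p^2$, the trees with three sources have the form $N/(p_1^2p_2^2p_3^2)$, with $N$ polynomial and $p_1+p_2+p_3=0$. In position space this is
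\begin{align}
W_{123}=\frac{\hat g^2{\cal C}}{960}\,N(\partial_1,\partial_2,\partial_3)\,Y,\qquad
Y=-\frac3{2\pi^5}\int\frac{d^{10}y}{\prod_i|y-X_i|^8}.
\label{NY}
\end{align}
Put $\rho_1=X_{23}^2$, and cyclically. Introduce Schwinger parameters $t_i$, integrate over $y$, and substitute $\lambda_i=t_i/4(t_1t_2+t_2t_3+t_3t_1)$. This gives
\begin{align}
Y=-\frac1{144}\int_0^\infty\! d^3\lambda\,\Big(\sum_{i<j}\lambda_i\lambda_j\Big)^2e^{-\sum_i\lambda_i\rho_i}
=-\frac{\sum_{i\le j}\rho_i\rho_j}{36(\rho_1\rho_2\rho_3)^3}.
\label{Y}
\end{align}
Hence $W_{123}$ is admissible. Since $\Box_1Y=X_{12}^{-8}X_{13}^{-8}$, terms of $N$ divisible by $p_i^2p_j^2$ with $i\ne j$ do not contribute at separated points.

The residue of the trees at $p_2^2=p_3^2=0$ is the action of instanton 1 in the second-order solution just considered. There $p=-p_2$, $q=-p_3$ and $p_1^2=2p\cdot q$. So $N$ agrees with ${\cal J}_1\equiv{\cal J}$ modulo $p_2^2$ and $p_3^2$, and likewise with its permutations ${\cal J}_2$ and ${\cal J}_3$. A polynomial in two ten-vectors has a unique expansion in monomials of $p_1^2,p_2^2,p_3^2$ with traceless coefficients \cite{GW}. Let $\Pi_i$ keep only the powers $(p_i^2)^l$, $l\ge0$, in this expansion, and let $\Pi_0$ keep only the constant monomial. Then $\Pi_iN=\Pi_i{\cal J}_i$, and therefore
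\begin{align}
W_{123}=\frac{\hat g^2{\cal C}}{960}\big[\Pi_1{\cal J}_1+\Pi_2{\cal J}_2+\Pi_3{\cal J}_3-2\Pi_0{\cal J}_1\big](\partial)\;Y .
\label{solution}
\end{align}
Applying $\Box_1$ to \eqref{NY} and using \eqref{harm} gives \eqref{poisson} and \eqref{D}, with $\hat g$ in place of $g$.

We shall also need \eqref{alg} in position space. Define
\begin{align}
v_0=\sum_i(\epsilon\gamma^\mu\Theta_i)\frac\partial{\partial X_i^\mu},\qquad
v_{ij}=\frac{\hat g^2}{960}\big[V(\partial,\Theta_{ij})X_{ij}^{-8}\big]\cdot\frac{\partial}{\partial(X_i,\Theta_i)} .
\end{align}
Then, with the sum running over the permutations of $(1,2,3)$,
\begin{align}
v_0W_{123}+\sum_{(i,j,k)}v_{ij}W_{ik}=0 .
\label{ward}
\end{align}
To see this, write the left side as a polynomial in the $p_i$ acting on $Y$. By \eqref{alg} the polynomial vanishes whenever two of the $p_i^2$ vanish. It is thus annihilated by every $\Pi_i$, and is a sum of terms divisible by some $p_i^2p_j^2$.

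The constant $\hat g$ is fixed by Newton's constant. Set $\Theta_1=0$, so that $\tau^{(2)}$ is the ordinary component field. By (C2) the metric perturbation $h_{\mu\nu}$ of a wave is a multiple of $s^2$, and so is transverse and traceless. The part of bidegree $(4,8)$ of the field equation for $\tau$ is then $\Box\tau^{(2)}=h^{\mu\nu}\partial_\mu\partial_\nu\tau^{(1)}$. Comparison with the first term of \eqref{J} gives
\begin{align}
h_{\mu\nu}=-\frac{\hat g^2}4(s^2)_{\mu\nu}(\partial,\Theta_j)\,|x-X_j|^{-8}.
\end{align}
The graviton action is $\frac1{8\kappa^2}\int(\partial h)^2$, and $-\Box x^{-8}=\frac{2\pi^5}3\delta^{10}(x)$. Graviton exchange between two such sources therefore contributes
\begin{align}
\frac1{4\kappa^2}\int h^{(2)}_{\mu\nu}\Box h^{(1)}_{\mu\nu}
=-\frac{\pi^5\hat g^4}{96\kappa^2}\tr\big[s^2(\partial,\Theta_1)s^2(\partial,\Theta_2)\big]X_{12}^{-8}.
\label{grav}
\end{align}
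The same quantity can be read off from $W_{12}$. The part of $f(p,\Theta_1-\Theta_2)$ of bidegree $(4,4)$ is a sum over the 70 states of $\wedge^4{\bf8}$, each paired with its dual under the wedge product. Of these, 35 belong to the graviton and 35 to the four-form. At $\Theta_1=\Theta_2$ each pair gives $f(p,\Theta_1)$. The graviton part is thus $35\tr[s^2(p,\Theta_1)s^2(p,\Theta_2)]$, and the coefficient in \eqref{grav} must be $35{\cal C}=-1/1536$. This gives $2\kappa^2=(2\pi)^5\hat g^4$. The normalization of $\theta$ was fixed only up to an eighth root of unity, which can reverse the sign of $\hat g^2$. We may therefore take $\hat g^2=g^2$, with $g$ as in \eqref{kappa}.

The solution takes a short form when $\Theta_2=\Theta_3$. Then ${\cal J}_2={\cal J}_3=0$, and $z=w$ in ${\cal J}_1$. Now $F_{4,8}\propto r^2\tilde f=0$ and $F_{5,7}\propto\tilde f\tr T=0$, so that $F=896B\cdot\tilde B$, where the dot contracts both indices. In ten-dimensional notation, \eqref{fierz} gives
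\begin{align}
s^3(p,\xi)\cdot s^3(q,\xi)&=B\cdot\tilde B+4\,(r_KT_{KJ})(r_L\tilde T_{LJ})\nn\\
&=\Big[1+4\cdot\frac8{256}\Big(4-\frac{12}9\Big)\Big]B\cdot\tilde B=\frac43B\cdot\tilde B .
\end{align}
We may thus take $N=672\,p_1^2\,s^3(p_2,\xi)\cdot s^3(p_3,\xi)$, and \eqref{harm} gives
\begin{align}
W_{123}\Big|_{\Theta_2=\Theta_3}=-12g^2\,\frac{s^3(X_{12},\xi)\cdot s^3(X_{13},\xi)}{X_{12}^{14}\,X_{13}^{14}} .
\label{probe}
\end{align}
This is not identically zero. It is regular as $X_3\to X_2$, and the limit vanishes by (C1). Trees with two vertices on the same instanton, defined by point splitting at equal $\Theta$, therefore do not contribute at degree 12. Those with all vertices on one instanton vanish because $\Theta_{ii}=0$. This completes the derivation of \eqref{main}.

We now derive \eqref{ward} a second time, in the matrix model. We fix the gauge $X_{ij}\cdot A_{ij}=0$ for $i\neq j$, include the Faddeev--Popov determinant, and integrate out the off-diagonal elements in powers of $g^2$. Call the resulting action $W^{\rm mat}$. It depends only on the differences $X_{ij}$ and $\Theta_{ij}$. For one pair write $a=A_{ij}$, $\bar a=A_{ji}$, $\varphi=\psi_{ij}$ and $\bar\varphi=\psi_{ji}$. The quadratic action is
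\begin{align}
g^2S_2&=x^2\bar a\cdot a-\bar\varphi\slashed x\varphi+\bar\varphi\slashed a\xi+\xi\slashed{\bar a}\varphi
=x^2\bar a\Big(1+\frac s{x^4}\Big)a-\bar\varphi'\slashed x\varphi',\nn\\
\varphi&=\varphi'+\frac{\slashed x\slashed a\xi}{x^2},\qquad
\bar\varphi=\bar\varphi'+\frac{\slashed x\slashed{\bar a}\xi}{x^2}.
\end{align}
It gives \eqref{oneloop} and the propagator
\begin{align}
\Delta_{\mu\nu}=\langle a_\mu\bar a_\nu\rangle
=\frac{g^2}{x^2}\Big[\Big(1+\frac s{x^4}\Big)^{-1}_{\mu\nu}-\frac{x_\mu x_\nu}{x^2}\Big].
\end{align}
The gauge-fixed measure is invariant under the odd transformation
\begin{align}
\delta A_\mu=\epsilon\gamma_\mu\psi+[\Lambda,A_\mu],\qquad
\delta\psi=-\tfrac12\gamma^{\mu\nu}\epsilon\,[A_\mu,A_\nu]+\{\Lambda,\psi\},
\end{align}
where the off-diagonal anticommuting matrix $\Lambda$ restores the gauge condition. To first order in the off-diagonal elements,
\begin{align}
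\Lambda_{ij}=\frac{2\epsilon\slashed a\xi+\epsilon\slashed x\varphi'}{x^2},\qquad
\Lambda_{ji}=-\frac{2\epsilon\slashed{\bar a}\xi+\epsilon\slashed x\bar\varphi'}{x^2}.
\end{align}
Let $v$ be the vector field with components $\langle\delta X_i\rangle$ and $\langle\delta\Theta_i\rangle$, averaged at fixed diagonal elements. Invariance of the measure gives
\begin{align}
v\,W^{\rm mat}={\rm div}\,v .
\label{exactward}
\end{align}
At order $g^0$ we have $v=v_0$. At order $g^2$ the contribution of the pair $(i,j)$ is, apart from a term of degree zero from $\langle\varphi'\bar\varphi'\rangle$,
\begin{align}
\langle\delta X_i^\mu\rangle&=\frac{2}{x^2}(\epsilon\gamma_\nu\xi)(\Delta^{\mu\nu}+\Delta^{\nu\mu}),\nn\\
\langle\delta\Theta_i\rangle&=-\gamma^{\mu\nu}\epsilon\,\Delta_{\mu\nu}
+\frac2{x^4}(\epsilon\gamma^\nu\xi)\,\slashed x\gamma^\mu\xi\,(\Delta_{\mu\nu}+\Delta_{\nu\mu}).
\end{align}
The part of this vector field that raises the degree by five has components
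\begin{align}
\frac{4g^2}{x^{12}}(s^2)^{\mu\nu}\epsilon\gamma_\nu\xi,\qquad
\frac{g^2}{x^{14}}\Big[(s^3)_{\mu\nu}\gamma^{\mu\nu}\epsilon+4(\epsilon\gamma^\nu\xi)(s^2)_{\mu\nu}\slashed x\gamma^\mu\xi\Big].
\end{align}
By \eqref{V} and \eqref{harm}, this is precisely $v_{ij}$.

Take the terms of \eqref{exactward} that have order $g^2$, degree 13 and three distinct indices. The divergence is a sum of two-body terms at this order and drops out. So does the degree 16 term of \eqref{oneloop}, because $v$ lowers the degree by at most one. What remains is \eqref{ward}, with $W_{123}$ replaced by the three-index, degree 12 part $W_{123}^{\rm mat}$ of the two-loop action. There is no two-index part of degree 12, by (C1).

The function $W^{\rm mat}_{123}$ is admissible. Its rationality and the location of its poles follow from the Feynman rules. As $|X_3|=L\to\infty$, a boson or ghost line carrying the index 3 is $O(L^{-2})$, a fermion line is $O(L^{-1})$, and a mixed line is $O(L^{-3})$. Only the cubic vertices without fermions grow, and they grow as $L$. A sunset diagram has two lines carrying the index 3. A figure-eight has at least one, which is a boson or a ghost. Every diagram is therefore $O(L^{-2})$.

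It remains to show that the admissible function $U=W^{\rm mat}_{123}-W_{123}$, which obeys $v_0U=0$, vanishes. Write $v_0=\epsilon^\alpha\chi_\alpha$ and, as in \cite{SS}, introduce $d_i=\slashed\partial_i\,\partial/\partial\Theta_i$. Then $\{d_i^\alpha,\chi_\beta\}=\delta^\alpha_\beta\Box_i$. Since $\chi_\alpha U=0$ and $U$ has degree less than 16,
\begin{align}
\Box_i^{16}U=\prod_{\alpha=1}^{16}(\chi_\alpha d_i^\alpha)\,U=\pm\prod_\alpha\chi_\alpha\prod_\alpha d_i^\alpha\;U=0,\qquad i=1,2,3 .
\label{poly}
\end{align}
Translation invariance gives $2\partial_1\cdot\partial_3=\Box_2-\Box_1-\Box_3$. Hence $(\partial_1\cdot\partial_3)^KU=0$ for large $K$.

Suppose that $U=P/(X_{12}^2)^m$ with $m\ge1$, where $P$ is regular and not identically zero on the complex cone $X_{12}^2=0$. The leading pole of $(\partial_1\cdot\partial_3)^KU$ gives $(X_{12}\cdot\partial_3)^KP=0$ on this cone. For a generic null $X_{12}$, the function $P$ is therefore polynomial along the lines $X_3+tX_{12}$. These lines cross the cones $X_{13}^2=0$ and $X_{23}^2=0$ transversally at generic points, so $P$ has no poles in $X_3$ and is a polynomial in it. But admissibility requires $P$ to have negative degree in $X_3$, which is a contradiction. The same argument excludes the other two poles. Thus $U$ is a polynomial that vanishes at infinity, and
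\begin{align}
W^{\rm mat}_{123}=W_{123}.
\label{equal}
\end{align}
Only \eqref{poly} and admissibility were used in the last step, so the admissible solution of the three equations \eqref{poisson} is also unique.

Although it is not needed for \eqref{equal}, the coefficient in \eqref{probe} can be checked directly against the two-loop diagrams. Consider the coefficient of $X_{12}^{-14}X_{13}^{-14}$ at $X_{12}=p$, $X_{13}=q$, where $X_{23}^2=1$. Only the degree 6 parts of the $(12)$ and $(13)$ propagators contribute. For the $(12)$ line these are $-s^3$ for the bosons and $-\frac14\slashed B$ for the fermions. In units of $g^2s^3(p,\xi)\cdot s^3(q,\xi)$, the quartic vertex gives $-3$. Exchange of the $(23)$ boson gives $0$ between bosons and $-3$ between fermions, and exchange of the $(23)$ fermion gives $-6$. The sum is $-12$.

\paragraph{Conclusion and discussion}

We have obtained the tree-level action for the fermionic coordinates of any number of D-instantons below degree 16, with all coefficients fixed. Its three-body term \eqref{solution} involves the cubic vertices of supergravity, and it coincides with a two-loop term of the matrix model for all positions and all $\Theta_i$. No string theory value of $g$ was used. Inserting $2\kappa^2=(2\pi)^7g_s^2\alpha'^4$ in \eqref{kappa} gives $g^2=2\pi g_s\alpha'^2$, which is the coupling that follows from the D-instanton action when $A_\mu$ is measured as a length (see for instance \cite{GKRV}). The asymptotic value $\tau_0$ enters \eqref{main} only through the normalization of $\Theta$.

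The bilinear functional of \cite{IKK} was defined by transforming the matter fields but not the gravitino, and by imposing a Majorana condition that does not respect the $U(1)$. The selection rule shows that it has no counterpart in the action $W$. The identification of the $\Theta_i$ with the diagonal matrix elements, proposed there, does hold for $W$ through the first nonlinear order.

Our derivation is perturbative and applies to separated instantons. It makes no statement about the two-loop terms of other degrees. It also stops below degree 16 for a definite reason: there $\prod_\alpha\chi_\alpha$ acting on an arbitrary function solves the homogeneous Ward identity, and \eqref{poly} fails. A comparison of the four-body term with the three-loop matrix integral will need input beyond the supersymmetry used here.

\end{document}
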